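\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Ho}[1]{\mathrm{Ho}({#1})}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Shv}[1]{\mathbf{Shv}({#1})}
\newcommand{\colim}{\varinjlim}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\bihyp}{\mathrm{bihyp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Direct Comparison of \'Etale Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplicial sheaf $X$ on a locally connected small Grothendieck site has an
``\'etale'' homotopy type $T(X)$ built from its hypercovers, and another type
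$T_b(X)$ built from the diagonals of its bisimplicial hypercovers. Misamore proved
that the two are naturally pro-isomorphic, both with and without base points. Here
a short proof is given, in which an explicit map $T_b(X) \to T(X)$ is shown to be
invertible by filling horns. It uses no cocycle categories, no model structure on
sheaves or bisimplicial sets, and no form of the Verdier hypercovering theorem. The
original hypotheses that $X$ be connected and locally fibrant, and that the point
of the site come from an object, are not needed.
\end{abstract}

\section{Introduction}

Artin and Mazur (\cite{AM}) attach a pro-homotopy type to a locally noetherian
scheme by applying the connected components functor $\Pi$ to its hypercovers. There
are two ways to extend their construction to a simplicial object $X$. Following
Friedlander (\cite{Friedlander}), one may cover each term $X_m$ compatibly, so as
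to obtain a bisimplicial hypercover $U \to X$, and apply $\Pi$ to the diagonal $dU$.
Following Schmidt (\cite{Schmidt}), whose definition rests on ideas of Brown
(\cite{Brown}), one may instead apply $\Pi$ to the local trivial fibrations
$V \to X$. Write $T_b(X)$ and $T(X)$ for the resulting pro-objects of the homotopy
category. Since $dU \to X$ need not be a local fibration, the first system is not
simply a subsystem of the second.

The main theorem of Misamore's paper ($5.3$, \cite{Misamore}) says that $T(X)$ and
$T_b(X)$ are nevertheless canonically and functorially pro-isomorphic. His proof
identifies the functors that they pro-represent with morphisms in the homotopy
category of simplicial sheaves. It passes through a chain of cocycle categories in
the sense of Jardine (\cite{Jcocycle}), which are compared by means of the Moerdijk
and Bousfield--Kan model structures, both adjoints of $d$, and globally fibrant
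models. Related comparisons have been obtained with model structures on
pro-categories (\cite{Isaksen}, \cite{BS}) and with the shape theory of
$\infty$-topoi (\cite{Hoyois}; see also \S$12.4$, \cite{BGH}, for simplicial
schemes).

Here the two systems are compared with each other directly. Two observations
suffice:
\begin{enumerate}
\item For each hypercover $V$ of $X$ there is a universal map $dU \to V$ over $X$
from the diagonal of a bisimplicial hypercover (Lemma \ref{adjoint}).
\item Freely filling horns turns $dU$ into a hypercover, and does not change the
homotopy type of $\Pi dU$ (Lemma \ref{horns}).
\end{enumerate}
The first gives a map $T_b(X) \to T(X)$. The second, used once for surjectivity and
once for injectivity, shows that it induces a bijection on maps to any simplicial
set. This is Theorem \ref{mainthm}. Invariance under local weak equivalences
(Corollary \ref{invariance}) and the comparison of ordinary with bisimplicial
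cocycles (Corollary \ref{cocycles}) follow in a few lines each.

The ingredients have precedents. The right adjoint of $d$ and its effect on trivial
fibrations appear in ($4.13$, \cite{Misamore}); that paper applies the adjoint to
the target of a cocycle, whereas here it is applied to the hypercover itself,
relative to $X$. Replacing a weak equivalence by a hypercover through a
factorization is a device of Brown (\cite{Brown}) and Jardine (\cite{JVerdier}).
The behaviour of $\Pi$ on horn fillings is the familiar reason that realization
functors are left Quillen for projective model structures (cf. \cite{Dugger},
\cite{Isaksen}). The contribution of this note is to see that these remarks already
prove the theorem, so that the pro-represented functors never have to be computed.

\section{Ordinary and bisimplicial hypercovers}

Fix a small Grothendieck site $\mc{C}$. A map $V \to X$ of simplicial sheaves has
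the \emph{local lifting property} for an inclusion $K \subset L$ of finite
simplicial sets if
\begin{equation} \label{lift}
\hom(L, V) \to \hom(K, V) \times_{\hom(K, X)} \hom(L, X)
\end{equation}
is an epimorphism of sheaves. Here $\hom(K, V)$ is the sheaf
$c \mapsto \mathrm{Hom}(K, V(c))$, which is a finite limit of the sheaves $V_n$.
The map is a \emph{local fibration} if it has this property for all horn
inclusions, and a \emph{hypercover} if it is also a local weak equivalence. The
following foundational facts are all that will be assumed about local weak
equivalences.
\begin{enumerate}
\item[(A)] They have the two-out-of-three property, and they include the
sectionwise weak equivalences of simplicial presheaves and the sheafification maps
$B \to aB$ (Chapter $4$, \cite{JLocal}).
\item[(B)] A map is a hypercover if and only if it has the local lifting property
for every $\partial\Delta^n \subset \Delta^n$, $n \geq 0$ ($7.2$, \cite{DI};
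Chapter $4$, \cite{JLocal}).
\item[(C)] There is a geometric morphism $p: \Shv{\mc{B}} \to \Shv{\mc{C}}$, with
$\mc{B}$ a complete Boolean algebra, such that $p^\ast$ reflects local weak
equivalences. Every epimorphism in $\Shv{\mc{B}}$ splits (\cite{JBoolean};
Chapters $3$ and $4$, \cite{JLocal}).
\end{enumerate}
Sheaf epimorphisms are stable under composition and pullback, so the same is true
of local fibrations and, by (B), of hypercovers. Attaching one simplex at a time,
one also sees that a hypercover has the local lifting property for every inclusion
of finite simplicial sets.

A \emph{bisimplicial hypercover} of $X$ is a bisimplicial sheaf $U$ with a
bisimplicial map $U_{m,n} \to X_m$ such that, for each $m$, the simplicial sheaf
$U_m = U_{m,\bullet}$ is a hypercover of the discrete simplicial sheaf $X_m$. Its
diagonal is $(dU)_n = U_{n,n}$. The next statement is standard; the argument is
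that of ($2.1$, \cite{Misamore}).

\begin{prop} \label{diagonal}
If $U$ is a bisimplicial hypercover of $X$ then $dU \to X$ is a local weak
equivalence.
\end{prop}
\begin{proof}
The functor $p^\ast$ of (C) preserves finite limits and epimorphisms, and split
epimorphisms are surjective on sections. Thus each $p^\ast U_m \to p^\ast X_m$ is
a sectionwise trivial Kan fibration by (B). The diagonal of a degreewise weak
equivalence of bisimplicial sets is a weak equivalence ($1.7$, IV, \cite{GJ}), so
$p^\ast dU \to p^\ast X$ is a sectionwise weak equivalence. Now apply (A) and (C).
\end{proof}

Suppose $x: \Set \to \Shv{\mc{C}}$ is any point of the topos. A simplicial sheaf
$X$ is \emph{pointed} by choosing an element of $x^\ast X_0$, and a bisimplicial
sheaf $U$ by choosing an element of $x^\ast U_{0,0}$. A map is pointed if it
preserves the chosen elements, and a homotopy $H$ is pointed if $x^\ast H$ is
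constant on the chosen element. From now on all (bi)simplicial sheaves, maps and
homotopies under comparison are pointed, with base points left out of the notation.
Deleting every mention of base points gives the unpointed statements and proofs,
for which no point $x$ is required.

\section{The two homotopy types}

Let $\HR(X)$ be the category of hypercovers of $X$ and maps over $X$, taken modulo
the equivalence relation generated by simplicial homotopies over $X$. Define
$\HR_b(X)$ in the same way from bisimplicial hypercovers, with homotopies in the
second simplicial direction. As usual, these categories are regarded as small in a
larger universe. The following well-known fact is part of the definition of the two
types; its proof is recalled to show that $X$ need not be locally fibrant.

\begin{lem} \label{cofiltered}
The categories $\HR(X)$ and $\HR_b(X)$ are cofiltered.
\end{lem}
\begin{proof}
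The identity of $X$ is a hypercover, and $V \times_X V'$ is a hypercover mapping
to both $V$ and $V'$. Given two maps $V' \rightrightarrows V$ over $X$, let
$P = V^{\Delta^1} \times_{X^{\Delta^1}} X$ be the sheaf of fibrewise paths. The
endpoint map $P \to V \times_X V$ is a hypercover, because $V \to X$ has the local
lifting property for
\begin{displaymath}
(\partial\Delta^n \times \Delta^1) \cup (\Delta^n \times \partial\Delta^1)
  \subset \Delta^n \times \Delta^1.
\end{displaymath}
Its pullback to $V'$, pointed by means of the constant path, is a hypercover of $X$
on which the two maps are homotopic over $X$. These constructions are natural, so
they may be carried out over each $X_m$ to treat $\HR_b(X)$.
\end{proof}

Suppose $\mc{C}$ is \emph{locally connected}, meaning that the constant sheaf
functor $\Gamma^\ast$ has a left adjoint $\Pi: \Shv{\mc{C}} \to \Set$. Applied
degreewise, $\Pi$ takes simplicial sheaves to simplicial sets. It preserves
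colimits, hence commutes with $- \times \Delta^1$ and preserves homotopies, and the
natural map $x^\ast F \to x^\ast \Gamma^\ast \Pi F \cong \Pi F$ supplies base
points. One therefore has pro-objects
\begin{displaymath}
T(X) = \{\Pi V\}_{V \in \HR(X)}, \qquad T_b(X) = \{\Pi dU\}_{U \in \HR_b(X)}
\end{displaymath}
of $\Ho{\sSet_\ast}$. Writing $[-,-]$ for morphisms in this category and in its
pro-category, one has
\begin{displaymath}
[T(X), K] = \colim_V\, [\Pi V, K], \qquad [T_b(X), K] = \colim_U\, [\Pi dU, K]
\end{displaymath}
for each pointed simplicial set $K$. Elements of these colimits will be written
$(V, g)$ and $(U, h)$. The colimits, and so the pro-objects, are unchanged if one
also identifies maps over $X$ that are related by non-fibrewise homotopies.

A map into a pro-object $\{K_\alpha\}$ is a compatible family of \emph{components},
that is, of maps into the $K_\alpha$. By the Yoneda lemma, a map of pro-objects is
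therefore invertible as soon as it induces bijections on $[-, K]$ for all $K$.

Any map $f: Y \to X$ induces maps $T(f)$ and $T_b(f)$. Their components at $V$ and
$U$ are represented by the projections $f^\ast V \to V$ and
$d f^\ast U = f^\ast dU \to dU$, where $f^\ast = - \times_X Y$.

\section{Passing between the two kinds of hypercover}

The first lemma leads from ordinary hypercovers to bisimplicial ones.

\begin{lem} \label{adjoint}
Suppose $q: V \to X$ is a hypercover. There are a bisimplicial hypercover $RV$ of
$X$ and a map $\eps: dRV \to V$ over $X$, both natural in $V$, with the following
property. If $U$ is a bisimplicial hypercover of $X$, then every map $j: dU \to V$
over $X$ is of the form $\eps \circ d\hat{\jmath}$ for a map
$\hat{\jmath}: U \to RV$ over $X$.
\end{lem}
\begin{proof}
For $c \in \mc{C}$, let $(RV)_{m,n}(c)$ be the set of pairs
\begin{displaymath}
\sigma: \Delta^m \to X(c), \qquad y: \Delta^m \times \Delta^n \to V(c)
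\qquad \text{with } qy = \sigma \circ \pr_1.
\end{displaymath}
This is a finite limit of sheaves, so $RV$ is a bisimplicial sheaf. It maps to $X$
by $(\sigma, y) \mapsto \sigma$, and it is pointed since $(RV)_{0,0} = V_0$. For
$m = n$, let $\eps(\sigma, y)$ be the restriction of $y$ to the diagonal
$\Delta^n \subset \Delta^n \times \Delta^n$.

A lifting problem for $(RV)_m \to X_m$ against $\partial\Delta^n \subset \Delta^n$
consists of an $m$-simplex $\sigma$ of $X(c)$ and a lift of $\sigma \circ \pr_1$ to
$V(c)$ defined on $\Delta^m \times \partial\Delta^n$. A solution is an extension of
this lift to $\Delta^m \times \Delta^n$. Such extensions exist locally because $q$
is a hypercover, so $RV$ is a bisimplicial hypercover by (B).

Given $j$ and an element $u \in U_{m,n}(c)$ over $\sigma \in X_m(c)$, put
$\hat{\jmath}(u) = (\sigma, y)$, where $y$ sends an $r$-simplex $(\alpha, \beta)$
of $\Delta^m \times \Delta^n$ to $j((\alpha, \beta)^\ast u) \in V_r(c)$. This is a
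pointed bisimplicial map over $X$, and taking $\alpha = \beta = \mathrm{id}$ shows
that $\eps \circ d\hat{\jmath} = j$.
\end{proof}

The second lemma, applied to $A = dU$, leads back again.

\begin{lem} \label{horns}
Suppose $A \to X$ is a local weak equivalence, $V \to X$ a local fibration, and
$j: A \to V$ a map over $X$. Then $j$ has a functorial factorization
\begin{displaymath}
A \xrightarrow{\ i\ } W \xrightarrow{\ k\ } V
\end{displaymath}
over $X$ in which $W$ is a hypercover of $X$ and $\Pi i$ is a weak equivalence.
\end{lem}
\begin{proof}
Apply Quillen's small object argument to $j$ in simplicial \emph{presheaves}.
Explicitly, identify each $c \in \mc{C}$ with the presheaf it represents, put
$B^0 = A$, and form $B^{r+1} \to V$ from $B^r \to V$ by attaching one copy of
$c \times \Delta^n$ along $c \times \Lambda^n_l$ for each lifting problem of
$B^r(c) \to V(c)$ against a horn $\Lambda^n_l \subset \Delta^n$. Let
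$B = \colim_r B^r$. Every horn in $B(c)$ lies in some $B^r(c)$, so $B \to V$ is a
sectionwise Kan fibration. Put $W = aB$, with the induced maps $i$ and $k$ and with
the base point coming from $A$. Since sheafification preserves finite limits and
epimorphisms, $k$ is a local fibration by (\ref{lift}), and hence so is $W \to X$.

A colimit-preserving functor $F$ from presheaves to sets, applied degreewise, sends
$c \times L$ to $F(c) \times L$ for every simplicial set $L$. Thus $FA \to FB$ is a
countable composite of pushouts of coproducts of horn inclusions, and so is a weak
equivalence. Taking $F = \Pi \circ a$ shows that $\Pi i$ is a weak equivalence.
Taking $F$ to be evaluation at an object of $\mc{C}$ shows that $A \to B$ is a
sectionwise weak equivalence. By (A), $i$ and then $W \to X$ are local weak
equivalences.
\end{proof}

\section{Applications to \'etale homotopy types}

The following contains ($5.3$, \cite{Misamore}), which is the case where $X$ is
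connected and locally fibrant and $x$ is determined by an object of $\mc{C}$.

\begin{thm} \label{mainthm}
Suppose $(\mc{C}, x)$ is a pointed locally connected small Grothendieck site and
$X$ is any pointed simplicial sheaf on $\mc{C}$. There is a canonical isomorphism
\begin{displaymath}
\varphi_X: T_b(X) \xrightarrow{\ \cong\ } T(X)
\end{displaymath}
of pro-objects of $\Ho{\sSet_\ast}$, natural in $X$. The same holds for the
unpointed types in $\Ho{\sSet}$.
\end{thm}
\begin{proof}
Let $V$ be a hypercover of $X$. By Lemma \ref{adjoint}, there is a map
$j: dU \to V$ over $X$ with $U$ a bisimplicial hypercover, and all such maps
determine the same element $(U, \Pi j) = (RV, \Pi\eps)$ of $[T_b(X), \Pi V]$. As
this element does not depend on $j$, it is compatible with maps of hypercovers
$V \to V'$. These elements are thus the components of a map $\varphi = \varphi_X$.
For any pointed simplicial set $K$, the induced function
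$\varphi^\ast: [T(X), K] \to [T_b(X), K]$ satisfies
\begin{equation} \label{formula}
\varphi^\ast(V, g) = (U, g \circ \Pi j)
\quad \text{for every } j: dU \to V \text{ over } X.
\end{equation}
It must be shown that $\varphi^\ast$ is bijective. By Proposition \ref{diagonal},
Lemma \ref{horns} applies to every such $j$.

\emph{Surjectivity.} Given $(U, h)$, apply Lemma \ref{horns} to $dU \to X$, with
$V = X$. This gives a hypercover $W$ and a map $i: dU \to W$ over $X$ such that
$\Pi i$ is invertible in the homotopy category. By (\ref{formula}),
\begin{displaymath}
\varphi^\ast(W, h \circ (\Pi i)^{-1}) = (U, h).
\end{displaymath}

\emph{Injectivity.} Suppose two elements have the same image. Both colimits are
filtered, so the elements may be written $(V, g_0)$ and $(V, g_1)$ with the same
$V$, and by (\ref{formula}) there is a map $j: dU \to V$ over $X$ with
$g_0 \circ \Pi j = g_1 \circ \Pi j$. Factor $j = ki$ through a hypercover $W$ by
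Lemma \ref{horns}. Cancelling the isomorphism $\Pi i$ gives
$g_0 \circ \Pi k = g_1 \circ \Pi k$, so that
\begin{displaymath}
(V, g_0) = (W, g_0 \circ \Pi k) = (W, g_1 \circ \Pi k) = (V, g_1).
\end{displaymath}

\emph{Naturality.} Let $f: Y \to X$ be a map, and choose $j: dU \to V$ over $X$.
The components at $V$ of $\varphi_X \circ T_b(f)$ and $T(f) \circ \varphi_Y$ are
represented by applying $\Pi$ to the composites
\begin{displaymath}
f^\ast dU \to dU \xrightarrow{\ j\ } V \qquad \text{and} \qquad
f^\ast dU \xrightarrow{f^\ast j} f^\ast V \to V,
\end{displaymath}
and these composites are equal.
\end{proof}

This is the same isomorphism as Misamore's. Indeed, for a Kan complex $K$ he
identifies each of $[T(X), K]$ and $[T_b(X), K]$ with the morphisms
$X \to \Gamma^\ast K$ in the local homotopy category by inverting the maps
$V \to X$ and $dU \to X$, and (\ref{formula}) respects these identifications
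because $j$ is a map over $X$.

The invariance statement ($5.5$, \cite{Misamore}) now requires no fibrant
replacement.

\begin{cor} \label{invariance}
With $\mc{C}$ as in Theorem \ref{mainthm}, suppose $f: Y \to X$ is a local weak
equivalence. Then $T(f)$ and $T_b(f)$ are pro-isomorphisms.
\end{cor}
\begin{proof}
If $V'$ is a hypercover of $Y$ then $V' \to X$ is a local weak equivalence. Every
map $j: V' \to V$ over $X$ to a hypercover $V$ of $X$ factors through $f^\ast V$
over $Y$, so $T(f)^\ast(V, g) = (V', g \circ \Pi j)$. The surjectivity and
injectivity arguments above therefore apply with $V'$ in place of $dU$, and $T(f)$
is invertible. So is $T_b(f)$, by the naturality of $\varphi$.
\end{proof}

Finally, the two lemmas recover the comparison of ordinary and bisimplicial
cocycles in ($4.18$, \cite{Misamore}). Let $H(X, Z)$ be the category of diagrams
$X \leftarrow A \to Z$ whose left map is a local weak equivalence, and
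$H_{\hyp}(X, Z)$ the full subcategory in which that map is a hypercover. Let
$H_{\bihyp}(X, Z)$ be the category of bisimplicial hypercovers $U$ of $X$ equipped
with a map $dU \to Z$. Local connectedness is not needed here, since it enters
Lemmas \ref{adjoint} and \ref{horns} only through the assertion about $\Pi i$.

\begin{cor} \label{cocycles}
Suppose $Z$ is locally fibrant. Then the inclusion and the diagonal induce
bijections
\begin{displaymath}
\pi_0 H_{\hyp}(X, Z) \cong \pi_0 H(X, Z) \cong \pi_0 H_{\bihyp}(X, Z).
\end{displaymath}
\end{cor}
\begin{proof}
The projection $X \times Z \to X$ is a local fibration. Lemma \ref{horns}, applied
to the maps $A \to X \times Z$, gives a functor $G: H(X, Z) \to H_{\hyp}(X, Z)$ and
morphisms $i: \xi \to G\xi$ for all cocycles $\xi$. This proves the first bijection,
as in \cite{JVerdier}. Lemma \ref{adjoint} gives a functor
$R: H_{\hyp}(X, Z) \to H_{\bihyp}(X, Z)$, sending $(V, g)$ to $(RV, g\eps)$. For
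$\xi$ in $H(X, Z)$ and $\eta$ in $H_{\bihyp}(X, Z)$ there are morphisms
\begin{displaymath}
dRG\xi \xrightarrow{\ \eps\ } G\xi \xleftarrow{\ i\ } \xi
\qquad \text{and} \qquad \eta \xrightarrow{\ \hat{\imath}\ } RGd\eta,
\end{displaymath}
so $RG$ is inverse to $d$ on path components.
\end{proof}

\end{document}
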